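\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\sect}{sect}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{The sharp injectivity radius estimate for sequences with almost nonnegative sectional curvature}
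\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Singularities of the Ricci flow are studied through limits of dilations, and to obtain a smooth limit one needs a lower bound for the injectivity radius. For finite-time singularities on compact manifolds, Perelman's no local collapsing theorem \cite{P3} derives such a bound from the history of the flow. An older estimate, Theorem 25.1 of Hamilton's paper \cite{H}, uses only the geometry near the time in question. Chow, Knopf, and Lu \cite{CKL} pointed out a gap in its proof and supplied a complete one. They consider complete solutions $(\M_i^n,g_i(t),O_i)$ on a common time interval about $0$ such that:

\begin{itemize}
\item the curvatures and all their derivatives are uniformly bounded, and $\sect\leq1$ at time $0$;
\item the curvature operators are bounded below by $-\delta_i$, where $\delta_i\to0$;
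\item at time $0$, the diameters tend to infinity and the curvature operator at $O_i$ is at least $\varepsilon>0$.
\end{itemize}

\noindent Their conclusion (Theorem 2.3 of \cite{CKL}) is that $\inj_{g_i(0)}(O_i)\geq1$ along a subsequence.

The model for this result is the estimate $\inj\geq\pi$ for complete noncompact manifolds with $0<\sect\leq1$, which goes back to Gromoll and Meyer \cite{GM}. That estimate remains true if $0\leq\sect\leq1$ and the curvature is positive at one point. Indeed, the soul of Cheeger and Gromoll \cite{CG} is then a point by Perelman's solution of the soul conjecture \cite{P2}, and a theorem of Sharafutdinov \cite{S1} applies. One cannot simply pass from there to almost nonnegative curvature by compactness, because the sequence might collapse. The proofs in \cite{H} and \cite{CKL} use the strong maximum principle instead, in order to spread the positive curvature at $O_i$ over large balls. This is why they require both a flow and a hypothesis on the curvature operator.

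In this paper we prove the estimate with the best constant and without those requirements. Theorem \ref{main} improves the result of \cite{CKL} in the following respects.

\begin{itemize}
\item The bound $1$ becomes $\pi$, which is optimal, and it holds for all large $i$.
\item There is no Ricci flow, and there are no derivative bounds. The hypotheses concern sectional curvature, which is assumed uniformly positive on a small ball about $O_i$.
\item There is no upper curvature bound. If the conjugate radii are at least $\rho$, then $\inj(O_i)\geq\rho$ for all large $i$.
\item Up to an error tending to zero, the same bound holds on balls of any fixed radius, and these balls lie in domains diffeomorphic to $\mathbb{R}^n$. For this it is enough that the second intermediate Ricci curvature be uniformly positive near $O_i$. The third is not enough.
\end{itemize}

Our method is to carry out the constructions of \cite{CG} and \cite{S2}, and then Perelman's argument from \cite{P2}, in a limit that remembers the collapsed directions. Such limits are built from the metrics pulled back by exponential maps. For bounded curvature they appear in the work of Fukaya \cite{F}, Petrunin and Tuschmann \cite{PT}, and Lott \cite{L}; Chow, Glickenstein, and Lu \cite{CGL} applied Fukaya's theory to three-dimensional flows with almost nonnegative curvature. The soul conjecture has also been studied for Alexandrov spaces (see \cite{CDM,LR,RW}), but a statement about the Gromov--Hausdorff limit alone would not serve here. For instance, the products of a paraboloid with shrinking circles collapse to a space whose soul is a point.

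Since we have no upper curvature bound, our limit need not be smooth, and we do not assume that the connections converge. Two estimates take the place of smoothness. Lemma \ref{berger} is a stable form of the equality case in Berger's comparison theorem. Lemma \ref{ladder} shows that parallel translation in $\M_i$ asymptotically preserves the normal spaces of the limit soul.

\section{The sharp injectivity radius estimate}

All manifolds are smooth, connected, complete, and of dimension $n\geq2$. We write $B_i(p,R)$ for an open ball in $\M_i$. The inequality $\conj(p)\geq\rho$ means that $\exp_p$ is nonsingular on the open ball of radius $\rho$. For $1\leq k\leq n-1$, the inequality $\Rc_k\geq\varepsilon$ means that $\sum_{j=1}^k\sect(e_0,e_j)\geq\varepsilon$ for all orthonormal $e_0,\dots,e_k$. Thus $k=1$ refers to sectional curvature and $k=n-1$ to Ricci curvature.

\begin{definition}\label{admissible}
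Let $0<\rho<\infty$. A sequence $\{\M_i^n,g_i,O_i\}$ is \textbf{$\rho$-admissible} if there are positive numbers $\delta_i\to0$ and $D_i\to\infty$ such that
\begin{enumerate}
\item $\sect(g_i)\geq-\delta_i$ on $B_i(O_i,D_i)$;
\item $\diam(\M_i,g_i)\to\infty$; and
\item $\conj(p)\geq\rho$ for all $p\in B_i(O_i,D_i)$.
\end{enumerate}
It has a \textbf{$k$-bump} if there are $\varepsilon,r>0$ such that $\Rc_k(g_i)\geq\varepsilon$ on $B_i(O_i,r)$ for all $i$.
\end{definition}

\begin{theorem}\label{main}
Let $\{\M_i^n,g_i,O_i\}$ be a $\rho$-admissible sequence with a $k$-bump, where $k\leq2$, and let $R>0$. Then:
\begin{enumerate}
\item[(i)] $\displaystyle\liminf_{i\to\infty}\ \inf_{p\in B_i(O_i,R)}\inj(p)\geq\rho$;
\item[(ii)] for all large $i$, the ball $B_i(O_i,R)$ lies in a metric ball diffeomorphic to $\mathbb{R}^n$;
\item[(iii)] if $k=1$, then $\inj(O_i)\geq\rho$ for all large $i$.
\end{enumerate}
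\end{theorem}

Applying (iii) to a sequence of supposed counterexamples gives a statement about a single manifold. Our proof does not yield an explicit value for its constant $\delta$.

\begin{corollary}
There is $\delta=\delta(n,\varepsilon,r,\rho)>0$ with the following property. If $\diam\M^n\geq1/\delta$, if $\sect\geq-\delta$ and $\conj\geq\rho$ on $B(O,1/\delta)$, and if $\sect\geq\varepsilon$ on $B(O,r)$, then $\inj(O)\geq\rho$.
\end{corollary}

\begin{corollary}\label{flow}
Under the hypotheses of Theorem 2.3 of \cite{CKL}, listed in the introduction, $\inj_{g_i(0)}(O_i)\geq\pi$ for all but finitely many $i$.
\end{corollary}

\begin{proof}
The bound $\sect\leq1$ gives $\conj\geq\pi$. The bound on the first derivative of curvature gives $\sect\geq\varepsilon/4$ on a ball of fixed radius about $O_i$.
\end{proof}

The proof of Theorem \ref{main} has three parts:
\begin{description}
\item[(a)] construct a soul $S$ in the unwrapped limit, together with a distance nonincreasing retraction onto it (\S\ref{unwrap}--\S\ref{retract});
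\item[(b)] show that if the unwrapped soul has positive dimension, then almost flat strips run from it into the bump, and derive a contradiction (\S\ref{rigid}--\S\ref{dimension});
\item[(c)] use the retraction to carry a short geodesic loop to the soul, where no such loop can exist (\S\ref{final}).
\end{description}

Before starting, we record some examples that delimit the theorem.

\begin{example}[The constant]
Give $\mathbb{R}^n$ the metric $dt^2+f(t)^2g_{\mathcal{S}^{n-1}}$, where $f''=-\chi f$, $f(0)=0$, and $f'(0)=1$. Here $0\leq\chi\leq1$ is smooth, equals $1$ for $t\leq\pi/2-2\sigma$, and vanishes for $t\geq\pi/2-\sigma$. Then $0<f'\leq1$ and $f^2+f'^2\geq1$, so the curvature operator is nonnegative and $\sect\leq1$. Place $O$ at $t=\pi/2-3\sigma$. As $\sigma\to0$, we obtain a unit hemisphere with a half-cylinder attached, and $O$ tends to the equator. There the meridian through the pole stops minimizing at length $\pi$. Hence $\limsup_{\sigma\to0}\inj(O)\leq\pi$. Running the Ricci flow for a very short time and rescaling slightly, we see from constant sequences that $\pi$ cannot be increased even in Corollary \ref{flow}.
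\end{example}

\begin{example}[The range of $k$]
Let $\Sigma^2$ be a paraboloid with $0<\sect\leq1$. The product $\mathbb{RP}^2\times\Sigma^2$ has $0\leq\sect\leq1$ and $\Rc_3>0$, but its injectivity radius is $\pi/2$. So the theorem fails for $k=3$. The products $(\mathcal{S}^3/\mathbb{Z}_i)\times\Sigma^2$ have a $4$-bump and collapse.
\end{example}

\begin{example}[The other hypotheses]
Lens spaces show that condition 2 is needed. Next consider the collapsing metrics $dt^2+i^{-2}f_i(t)^2d\vartheta^2$. The choice $f_i=2+\cos t$ shows that a fixed lower bound cannot replace condition 1. If $f_i\to1$ uniformly, $f_i''(0)=-1/2$, and $-1/2\leq f_i''\leq1/i$, we see that without derivative bounds, positivity at the single point $O_i$ is not enough. Finally, take $f_i=\tanh t$ for $t>0$, round off the tip, and place $O_i$ at $t=10$. This shows that condition 3 cannot be imposed only near $O_i$.
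\end{example}

\section{Unwrapping the sequence}\label{unwrap}

From now on we fix an admissible sequence. After scaling, we assume that $\rho=1$, $\delta_i\leq1$, and $r\leq1$. We only consider points at bounded distance from $O_i$, with $i$ large, so conditions 1 and 3 are always available. We often write $\delta$ for $\delta_i$. The letter $C$ denotes constants depending only on $n$.

\subsection{Jacobi fields}

Put
\[
\Lambda=10n,\qquad a=10^{-4}/\Lambda,\qquad \ell=a/4.
\]
Along a unit-speed geodesic, write the Jacobi equation in a parallel frame as $J''+\mathsf{R}J=0$. On any segment of length at most $1/4$,
\begin{equation}\label{L1}
\int|\mathsf{R}|\,dt\leq\Lambda.
\end{equation}
To see this, take a segment of length $1/4$ and extend it by $1/4$ at each end. Let $\phi$ equal $1$ on the middle third and decrease linearly to $0$ at the ends. There are no conjugate points, so the index form is nonnegative and $\int\phi^2\tr\mathsf{R}\leq8(n-1)$. Since $\mathsf{R}+\delta\geq0$, we have $|\mathsf{R}|\leq\tr(\mathsf{R}+\delta)+\delta$, and (\ref{L1}) follows. (For related uses of the conjugate radius, see \cite{DW}.)

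If $J(0)=0$ and $|J'(0)|=1$, then integrating the Jacobi equation with the help of (\ref{L1}) gives
\begin{equation}\label{jacobi}
|J'(t)-J'(0)|\leq2\Lambda t,\qquad|J(t)-tJ'(0)|\leq2\Lambda t^2\qquad(0\leq t\leq200a).
\end{equation}

\begin{lemma}\label{berger}
Let $J$ be any Jacobi field on $[0,2\ell]$, and set $\kappa=\bigl||J|-1\bigr|+|J'|$. Then
\begin{align}
\sup_{[0,2\ell]}|J|&\leq1+\delta+C\kappa(0),\label{B1}\\
\sup_{[0,\ell]}\kappa&\leq C\kappa(0)+C\bigl(\delta+\kappa(0)+(1-|J(2\ell)|)_+\bigr)^{1/2}.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{L1}), a Jacobi field and its derivative are bounded on $[0,2\ell]$ by $C$ times their initial values. By linearity it therefore suffices to treat the case $|J(0)|=1$, $J'(0)=0$.

Let $Y$ be the matrix solution with $Y(0)=I$ and $Y'(0)=0$. By (\ref{L1}), $|Y'|\leq2\Lambda$ and $|Y-I|\leq1/2$. The matrix $A=Y'Y^{-1}$ is symmetric and satisfies $A'=-A^2-\mathsf{R}\leq\delta$. Hence $G(t)=\delta tI-A(t)$ is nonnegative, nondecreasing, and bounded by $C$. We have
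\[
(\log|J|)'=\delta t-\langle GJ,J\rangle/|J|^2.
\]
This proves (\ref{B1}). With $q=\delta+(1-|J(2\ell)|)_+$, it also gives $\int_0^{2\ell}\langle GJ,J\rangle\leq Cq$. Now $J'=\delta tJ-GJ$, so
\[
|J'|^2\leq C\bigl(\delta^2+\langle GJ,J\rangle\bigr).
\]
Thus $|J(t)-J(t')|^2\leq Cq$ for all $t,t'\in[0,2\ell]$. If $t\leq\ell\leq t'$, then
\[
\langle G(t)J(t),J(t)\rangle\leq\langle G(t')J(t),J(t)\rangle\leq2\langle G(t')J(t'),J(t')\rangle+Cq.
\]
Averaging over $t'\in[\ell,2\ell]$, we get $|J'(t)|^2\leq Cq$, and (\ref{B2}) follows.
\end{proof}

\subsection{Pulled-back balls}

For $p\in\M_i$, let $\tilde U_p$ be the open unit ball of $T_p\M_i$ with the metric $\exp_p^*g_i$. The distance from $0$ to $u$ in $\tilde U_p$ is $|u|$, and every path from $p$ of length less than $1$ lifts to a path from $0$.

Let $|v|<1/4$ and $p'=\exp_pv$. The exponential map of $\tilde U_p$ at $v$ defines a local isometry $\tau_v$ from the ball of radius $1-|v|$ in $\tilde U_{p'}$ into $\tilde U_p$. It is characterized by
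\[
\exp_p\circ\,\tau_v=\exp_{p'},\qquad\tau_v(0)=v.
\]
By uniqueness of lifts,
\begin{equation}\label{cocycle}
\tau_v\circ\tau_w=\tau_{\tau_v(w)}.
\end{equation}
Take for $w$ the initial vector of the reversed geodesic, so that $\tau_v(w)=0$ and $\tau_w(v)=0$. Then (\ref{cocycle}) shows that $\tau_v$ is injective on the ball of radius $1-2|v|$.

Consequently, geodesics of $\tilde U_p$ that start in $\{|u|\leq100a\}$ and have length at most $200a$ are unique minimizers, and the squared distance is smooth in this range. Let $d_y$ be the distance from a point $y$ of $\tilde U_p$, and put $H_y=I-\Hess(d_y^2/2)$. In the same range, (\ref{jacobi}) and the Rauch and Hessian comparison theorems give
\begin{gather}
(1-2\Lambda|v|)|w|\leq|(d\exp)_vw|\leq(1+\delta)|w|,\label{exp}\\
H_y\geq-\delta,\qquad|H_y|\leq5\Lambda d_y\leq1/10.\label{hess}
\end{gather}
In particular, the balls $\{|u|\leq t\}$ with $t\leq50a$ are convex.

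\subsection{Limit charts}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$. All limits in $i$ will be taken along $\omega$, and ``most $i$'' means a set of indices belonging to $\omega$. Let $(X,\bar O)$ be the ultralimit of $(\M_i,O_i)$. It is a complete, unbounded geodesic space.

\begin{notation}
A \textbf{center} is a sequence $x=(x_i)$ of points $x_i\in\M_i$ with $d(O_i,x_i)$ bounded. Its limit is $\bar x\in X$, and we say that $x$ lies \textbf{over} any set containing $\bar x$. A \textbf{vector at $x$} is a bounded sequence $v=(v_i)$ with $v_i\in T_{x_i}\M_i$. It determines a center $\exp v$. It also has a limit $\bar v$ in the $n$-dimensional Euclidean space $T_x=\lim T_{x_i}\M_i$. We identify sequences that agree for most $i$.

The \textbf{chart} at $x$ is the ball $U_x=\{u\in T_x:|u|<50a\}$, equipped with the limit $d$ of the distance functions of $\tilde U_{x_i}$. We put $\bar B_x(t)=\{|u|\leq t\}$ for $t<50a$. The exponential maps converge to a $1$-Lipschitz map $\pi_x:U_x\to X$. For $A\subseteq X$, we write $A[x]=\pi_x^{-1}(A)$.
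\end{notation}

\begin{lemma}\label{charts}
The charts have the following properties.
\begin{enumerate}
\item On $\bar B_x(t)$ we have $(1-2\Lambda t)|u-u'|\leq d(u,u')\leq|u-u'|$. Lines through $0$ are minimal geodesics, and the tangent cone at $0$ is $T_x$.
\item Any two points of $U_x$ are joined by a unique minimal geodesic, which is a limit of geodesics of $\tilde U_{x_i}$. Each $\bar B_x(t)$ is convex, and is a compact Alexandrov space of nonnegative curvature.
\item For a unit vector $e$ and fixed $t\in(0,50a)$, we have $d(u,te)=t-\langle u,e\rangle+O(|u|^2)$.
\item If $x'=\exp v$ with $\bar v\in U_x$, then the maps $\tau_{v_i}$ converge to an isometry $\tau_v$ from the ball of radius $50a-|\bar v|$ about $0\in U_{x'}$ onto the ball of that radius about $\bar v\in U_x$. Moreover, $\pi_x\circ\tau_v=\pi_{x'}$.
\item The image $\pi_x(\bar B_x(t))$ is the closed ball of radius $t$ about $\bar x$. In particular, $X$ is locally compact, and hence proper.
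\end{enumerate}
\end{lemma}

\begin{proof}
Statements 1, 3, 4, and 5 are limits of the facts in the previous subsection. For 2, note that $d_{u_i}^2+d_{u_i'}^2$ is uniformly strictly convex by (\ref{hess}), with its minimum at the midpoint of $u_i$ and $u_i'$. So the limit of these midpoints is the only midpoint of $u$ and $u'$. Finally, $\bar B_x(t)$ is a limit of convex domains with $\sect\geq-\delta_i$.
\end{proof}

By statement 4, any point of a chart may be regarded as the origin of another chart. We call this \textbf{recentering}. If $\bar x=\bar x'$, we can take $\bar v=0$. Then $\tau_v$ preserves radial lines and the angles between them, so it is a linear isometry.

\section{Finding a soul}\label{soul}

We use the following facts about a compact finite-dimensional Alexandrov space $Y$ of nonnegative curvature.

\begin{description}
\item[(A1)] Every tangent cone has dimension $\dim Y$. The points with Euclidean tangent cone are dense, and each has a neighborhood that is a topological manifold of that dimension \cite{BGP}.
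\item[(A2)] The boundary $\partial Y$, consisting of the points whose tangent cone has boundary, is closed. If it is nonempty, the distance to it is concave along geodesics \cite{BGP,P1,AB}.
\item[(A3)] A $1$-Lipschitz function $f$ that is concave along geodesics has a gradient, with $df(\xi)\leq\langle\nabla f,\xi\rangle$ and $|\nabla f|\leq1$. Its gradient curves exist for all positive time, are unique, and are determined locally by $f$. They have speed $|\nabla f|$, and $f$ increases along them at the rate $|\nabla f|^2$. The gradient flow is $1$-Lipschitz and fixes the maximum points. (See Chapter 16 of \cite{AKP}, and also \cite{Pe}.)
\end{description}

Call a closed set $\C\subseteq X$ \textbf{convex in charts} if every $\C[x]$ is convex in $U_x$. Call a function $f$ on such a set \textbf{concave in charts} if every $f\circ\pi_x$ is concave on $\C[x]$.

Suppose that $\C$ is convex in charts and $x$ lies over $\C$. Then $Y_x=\C[x]\cap\bar B_x(40a)$ is an Alexandrov space of nonnegative curvature. Its tangent cone at $0$ is a closed convex cone $T_x\C\subseteq T_x$ containing $\C[x]$. Define
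\[
\partial\C=\{\bar x\in\C:T_x\C\text{ is not a linear subspace}\}.
\]
By recentering, this condition depends only on $\bar x$, and $(\partial\C)[x]$ agrees with $\partial Y_x$ in $\{|u|<40a\}$. In particular, $\partial\C$ is closed.

\begin{lemma}\label{concave}
If $\partial\C\neq\emptyset$, then the function $f=\min\{a,d(\cdot,\partial\C)\}$ on $\C$ is concave in charts and is not identically zero.
\end{lemma}

\begin{proof}
Let $x$ lie over $\C$. By statements 4 and 5 of Lemma \ref{charts}, we have $f\circ\pi_x=\min\{a,d(\cdot,\partial Y_x)\}$ on $\C[x]\cap\bar B_x(a)$. So $f\circ\pi_x$ is concave near $0$ by (A2). By recentering, it is concave near every point of $\C[x]$, and hence concave. The last assertion follows from (A1).
\end{proof}

To start the construction, define
\[
b(y)=\inf_c\lim_{t\to\infty}\bigl(d(y,c(t))-t\bigr),
\]
where $c$ runs over the rays of $X$ from $\bar O$. This function is $1$-Lipschitz, and $b(c(t))=-t$ on each such ray. By Hessian comparison in $\M_i$, the second derivative of $d(c(t),\pi_x(\cdot))$ along geodesics of $U_x$ is at most $1/(t-d(\bar O,\bar x)-1)$ for large $t$. Hence $b$ is concave in charts.

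A \textbf{limit segment} from $x$ to $x'$ is a limit of minimal geodesics from $x_i$ to $x_i'$. Near each of its points, it is the image of a line through the origin of a chart. So a function that is concave in charts is concave along every limit segment in its domain. It follows that for $K>0$ the set
\[
\C_0=\{b\geq-K\}
\]
is compact. Otherwise, limit segments from $\bar O$ to distant points of $\C_0$ would subconverge to a ray on which $b\geq-K$. Note that $\C_0$ contains the ball of radius $K$ about $\bar O$.

Put $f_0=b$. Given $\C_j$ and $f_j$, let $\C_{j+1}$ be the set where $f_j$ attains its maximum on $\C_j$. It is convex in charts. If $\partial\C_{j+1}=\emptyset$, we stop. Otherwise, we let $f_{j+1}$ be the function of Lemma \ref{concave} on $\C_{j+1}$. The sets $\C_1,\C_2,\dots$ do not depend on $K$.

By induction on $j$, a limit segment with endpoints in $\C_j$ lies in $\C_j$, and $f_j$ is concave along it. So if $x$ lies over $\C_j\setminus\C_{j+1}$, and $\xi\in T_x$ is the unit initial direction of a limit segment from $x$ to a center over $\C_{j+1}$, then
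\begin{equation}\label{slope}
\langle\nabla(f_j\circ\pi_x)(0),\xi\rangle\geq\frac{\max f_j-f_j(\bar x)}{\diam\C_j}>0.
\end{equation}

\begin{lemma}\label{soul-lemma}
The construction stops at a compact connected set $S$. There is an integer $m$ such that for every $x$ over $S$,
\[
S[x]=E_x\cap U_x,
\]
where $E_x\subseteq T_x$ is a linear subspace of dimension $m$. If $m=0$, then $S$ is a point.
\end{lemma}

\begin{proof}
Let $j\geq1$. If $\max f_j=a$, then a point of $\partial\C_j$ is at distance at least $a$ from all the later sets. Since $\C_1$ is compact, this happens for only finitely many $j$.

Suppose that $\max f_j<a$. Choose $x$ over $\C_{j+1}$ so that $T_x\C_{j+1}$ has the largest possible dimension. By (A1) and recentering, we may assume that this cone is a linear subspace. The differential of $f_j\circ\pi_x$ vanishes on it, and equals $-1$ in the direction of a nearest boundary point. So $T_x\C_j$ has larger dimension. This too can happen only finitely often, and the construction stops.

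The last set $S$ is connected by limit segments. Since $\partial S=\emptyset$, the cone $E_x=T_xS$ is linear, and $S[x]$ is a topological manifold of dimension $\dim E_x$ by (A1). It is closed in $E_x\cap U_x$, and it is open there by invariance of domain. Hence $S[x]=E_x\cap U_x$. By recentering, $\dim E_x$ is locally constant on $S$. If it is zero, then every point of $S$ is isolated.
\end{proof}

\begin{remark}
The integer $m$ counts collapsed directions, so it may exceed $\dim S$. For the products of a paraboloid with shrinking circles, $S$ is a point and $m=1$.
\end{remark}

\section{Mimicking the Sharafutdinov retraction}\label{retract}

A retraction onto $S$ moves points through many charts. We therefore break it into small pieces.

\begin{definition}
Let $0<\theta\leq a$, and let $A,A'\subseteq X$ be closed sets containing $S$. A \textbf{$\theta$-step} from $A$ to $A'$ is a family of $1$-Lipschitz maps
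\[
\varphi_x:A[x]\cap\bar B_x(10a)\to A'[x],
\]
one for each $x$ over $A$, which fix the points of $S[x]$ and move each point by at most $\theta$. We require that $\varphi_x\circ\tau_v=\tau_v\circ\varphi_{x'}$ on $A[x']\cap\bar B_{x'}(5a)$ whenever $v$ is a vector at $x$ with $|\bar v|\leq5a$ and $x'=\exp v$ lies over $A$.
\end{definition}

\begin{lemma}\label{steps}
For every $\theta\in(0,a]$, a finite chain of $\theta$-steps leads from $\C_0$ to $S$.
\end{lemma}

\begin{proof}
It suffices to go from $\C_j$ to $\C_{j+1}$. Choose $\eta>0$ so that the set $A_*=\{f_j\geq\max f_j-\eta\}$ lies within distance $\theta/2$ of $\C_{j+1}$. Consider the gradient flows of $f_j\circ\pi_x$ on $\C_j[x]\cap\bar B_x(40a)$. By (A3), the maps $\tau_v$ carry gradient curves to gradient curves. So the time-$\theta$ maps form a $\theta$-step on any superlevel set of $f_j$. By (\ref{slope}), the flow increases $f_j$ at a rate of at least $(\eta/\diam\C_j)^2$ outside $A_*$. Hence finitely many such steps lead to $A_*$.

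Now let $u\in A_*[x]\cap\bar B_x(10a)$. There is $u_*\in\C_{j+1}[x]$ with $d(u,u_*)\leq\theta/2$, and the gradient curve from $u$ stays within $\theta/2$ of $u_*$. By (\ref{slope}), it accumulates at a point of $\C_{j+1}[x]$. Its distance to that point is nonincreasing, so it converges. Thus the time-$\infty$ maps form a $\theta$-step from $A_*$ to $\C_{j+1}$.
\end{proof}

\begin{lemma}\label{P}
To each $x$ over $\C_0$ one can assign a center $P(x)$ over $S$ and a $1$-Lipschitz map
\[
P_x:\C_0[x]\cap\bar B_x(a)\to S[P(x)],\qquad P_x(0)=0,
\]
with the following properties.
\begin{enumerate}
\item If $x$ lies over $S$, then $P(x)=x$, and $P_x$ fixes $S[x]\cap\bar B_x(a)$ pointwise.
\item If $v$ is a vector at $x$ with $|\bar v|<a$, and $x'=\exp v$ lies over $\C_0$, then there is a vector $w$ at $P(x)$ with $\exp w=P(x')$ and $\bar w=P_x(\bar v)$ such that
\begin{equation}\label{compat}
P_x\circ\tau_v=\tau_w\circ P_{x'}\quad\text{on }\C_0[x']\cap\bar B_{x'}(a-|\bar v|).
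\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
These properties are preserved by composition, so it suffices to establish their analogues for a single $a$-step $\varphi$. For each $x$, choose a vector $\xi$ at $x$ with $\bar\xi=\varphi_x(0)$, taking $\xi=0$ if $x$ lies over $S$. Assign to $x$ the center $\exp\xi$ and the map $\tau_\xi^{-1}\circ\varphi_x$. Given $v$, let $\xi'$ be the vector chosen at $x'$, and put $w_i=\tau_{\xi_i}^{-1}(\tau_{v_i}(\xi_i'))$. Then $\exp w=\exp\xi'$, and $\tau_\xi\tau_w=\tau_v\tau_{\xi'}$ by (\ref{cocycle}). Hence
\[
\tau_\xi^{-1}\varphi_x\tau_v=\tau_\xi^{-1}\tau_v\varphi_{x'}=\tau_w\tau_{\xi'}^{-1}\varphi_{x'}.
\]
Evaluating at $0$ gives the formula for $\bar w$.
\end{proof}

\section{The rigidity property}\label{rigid}

In this section we assume that $m\geq1$. We first show that the spaces $E_x$ are parallel.

\begin{lemma}\label{ladder}
Let $w$ be a unit vector at a center $x$ over $S$, with $\bar w\in E_x$. Put $\gamma(s)=\exp(sw)$, and let $0<s_*\leq\ell$. Then the limit of the parallel translations along $\gamma_i|_{[0,s_*]}$ maps $E_x$ onto $E_{\gamma(s_*)}$, and hence maps $E_x^\perp$ onto $E_{\gamma(s_*)}^\perp$.
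\end{lemma}

\begin{proof}
We use a variant of Schild's ladder. Work in $\tilde U_{x_i}$, where $\gamma_i$ is a radial line, and suppress the index $i$. Let $e$ be a unit vector at $x$ with $\bar e\in E_x$. Fix an integer $N$, and put $\sigma=s_*/N$ and $s_j=j\sigma$. Define points $y_0,\dots,y_N$ and a continuous vector field $W$ along $\gamma$ by $W(0)=\sigma e$ and
\begin{gather*}
y_j=\exp_{\gamma(s_j)}W(s_j),\\
W(s)=\exp_{\gamma(s)}^{-1}(y_j)+(s-s_j)\dot\gamma(s)\qquad(s_j\leq s\leq s_{j+1}).
\end{gather*}
On the $j$th interval we have $\nabla_sW=H\dot\gamma$, where $H=H_{y_j}$. Induction using (\ref{hess}) gives $|H|\leq15\Lambda\sigma$ and $|W|\leq\sigma+15\Lambda\sigma\ell\leq2\sigma$.

The points $y_j$ and $y_{j+1}$ are the exponentials of two vectors at $\gamma(s_{j+1})$ that differ by $\sigma\dot\gamma$. So $d(y_j,y_{j+1})\leq(1+\delta)\sigma$ by (\ref{exp}). Let $h$ be the distance from $\gamma(-10a)$. Its gradient along $\gamma$ is $\dot\gamma$, and its Hessian is bounded by $C$ on $\{|u|\leq a\}$. Therefore
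\begin{align*}
(1+\delta)s_*\geq h(y_N)-h(y_0)&\geq s_*+\langle W,\dot\gamma\rangle\Big|_0^{s_*}-C\sigma^2\\
&=s_*+\int_0^{s_*}\langle H\dot\gamma,\dot\gamma\rangle\,ds-C\sigma^2.
\end{align*}
Since $0\leq H+\delta\leq C\sigma+\delta$, it follows that
\[
\int_0^{s_*}|(H+\delta)\dot\gamma|^2\,ds\leq(C\sigma+\delta)(C\sigma^2+2\delta).
\]
Thus $\lim\int|\nabla_sW|\,ds\leq C\sigma^{3/2}$. In the limit, the parallel translate of $e$ is therefore within $C\sqrt\sigma$ of $\overline{W}(s_*)/\sigma$.

We claim that $\overline{W}(s_j)\in E_{\gamma(s_j)}$ for every $j$. By Lemma \ref{soul-lemma}, each $\gamma(s)$ lies over $S$, and the limit of $\dot\gamma(s)$ belongs to $E_{\gamma(s)}$. If the claim holds for $j$, then the images of $y_j$ in $\M_i$ converge to a point of $S$. Hence the limit of $\exp_{\gamma(s_{j+1})}^{-1}(y_j)$ belongs to $E_{\gamma(s_{j+1})}$, and the claim holds for $j+1$. Now let $N\to\infty$, and recall that both subspaces have dimension $m$.
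\end{proof}

Let $\N$ be the set of all unit vectors $\nu$, at centers $x$ over $S$, such that $\bar\nu\perp E_x$.

\begin{definition}
Let $\nu\in\N$ be based at $x$. Choose a unit vector $w$ at $x$ with $w_i\perp\nu_i$ and $\bar w\in E_x$. Let $\nu_i(s)$ be the parallel translate of $\nu_i$ along $\exp(sw_i)$. We call the sequence of maps
\[
F_i(s,t)=\exp\bigl(t\nu_i(s)\bigr),\qquad0\leq s\leq\ell,\quad t\geq0,
\]
a \textbf{strip at $\nu$}.
\end{definition}

Every unit vector of $E_x$ occurs as $\bar w$ for some strip at $\nu$. By Lemma \ref{ladder}, we have $\nu(s)\in\N$ for each $s$. The field $J_i=\partial_sF_i$ is a normal Jacobi field along each $t$-curve. We put $\kappa_i=\bigl||J_i|-1\bigr|+|\nabla_tJ_i|$, so that $\kappa_i(s,0)=0$.

Fix any $t_*>0$, and take $K$ so large that $\C_0$ contains the $(t_*+1)$-neighborhood of $S$. Let $P$ be given by Lemma \ref{P}.

\begin{proposition}[Rigidity property]\label{rigidity}
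Let $0\leq t\leq t_*$ and $\nu\in\N$. Put $z=\exp(t\nu)$, and let $\nu^t$ be the velocity of this geodesic at $z$.
\begin{enumerate}
\item Every strip at $\nu$ satisfies $\displaystyle\lim\int_0^\ell\sup_{t'\leq t}\kappa_i(s,t')\,ds=0$.
\item Let $\hat F$ be the limit in $U_z$ of the lifts of $F_i$ that send $(0,t)$ to $0$. Then there is a unit vector $e\in E_{P(z)}$ with $P_z(\hat F(s,t))=se$ for $0\leq s\leq\ell$. Every unit vector of $E_{P(z)}$ arises from some strip at $\nu$.
\item $P_z(\sigma\bar\nu^t)=0$ for $-\min\{t,\ell\}\leq\sigma\leq\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements 1 and 2 hold at $t=0$. Assume that they hold at $t$ for all $\nu\in\N$. We shall deduce statement 3 at $t$ for $\sigma\geq0$, and statements 1 and 2 on $[t,t+\ell]$. This is enough, because statement 3 for $\sigma<0$ follows from (\ref{compat}) and statement 3 at time $t+\sigma$.

By statement 1 and (\ref{B1}), every strip satisfies
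\begin{equation}\label{upper}
\lim\int_0^\ell\sup_{t\leq t'\leq t+2\ell}\bigl(|J_i(s,t')|-1\bigr)_+\,ds=0.
\end{equation}
So $\hat F$ is defined on $[0,\ell]\times[t,t+2\ell]$ and takes values in $\bar B_z(3\ell)$. Measuring the images of straight segments shows that $\hat F$ is $1$-Lipschitz for the Euclidean metric on this rectangle.

Following Perelman \cite{P2}, consider the largest displacement
\[
\mu(\sigma)=\sup_{\nu\in\N}\bigl|P_{\exp(t\nu)}(\sigma\bar\nu^t)\bigr|,\qquad0\leq\sigma\leq2\ell.
\]
Since $\nu(s)\in\N$, equation (\ref{compat}) shows that every strip satisfies
\begin{equation}\label{side}
d\bigl(P_z\hat F(s,t+\sigma),P_z\hat F(s,t)\bigr)\leq\mu(\sigma).
\end{equation}
Fix $\nu$ and $\sigma$, and let $y=P_z(\sigma\bar\nu^t)=P_z\hat F(0,t+\sigma)$. By statement 2, there is a strip at $\nu$ whose vector $e$ satisfies $y=-|y|e$. For any $\sigma'\in[0,2\ell]$, we get
\begin{align*}
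|y|+\ell=d(y,\ell e)&\leq d\bigl(\hat F(0,t+\sigma),\hat F(\ell,t+\sigma')\bigr)+\mu(\sigma')\\
&\leq\sqrt{\ell^2+(\sigma-\sigma')^2}+\mu(\sigma').
\end{align*}
Taking the supremum over $\nu$, and then exchanging $\sigma$ and $\sigma'$, we obtain
\[
|\mu(\sigma)-\mu(\sigma')|\leq\frac{(\sigma-\sigma')^2}{2\ell}.
\]
Hence $\mu\equiv\mu(0)=0$. This proves statement 3 for $\sigma\geq0$. By (\ref{side}), every strip now satisfies
\begin{equation}\label{vertical}
P_z\hat F(s,t+\sigma)=se\qquad(0\leq s\leq\ell,\ 0\leq\sigma\leq2\ell).
\end{equation}

Because $P_z$ is $1$-Lipschitz, (\ref{vertical}) implies $\lim\int_0^\ell|J_i(s,t+2\ell)|\,ds\geq\ell$. Together with (\ref{upper}), this gives
\[
\lim\int_0^\ell\bigl(1-|J_i(s,t+2\ell)|\bigr)_+\,ds=0.
\]
Integrating (\ref{B2}) in $s$ and using the Cauchy--Schwarz inequality, we obtain statement 1 up to time $t+\ell$.

Finally, let $0\leq\sigma\leq\ell$, and apply (\ref{compat}) with $v=\sigma\nu^t$ and $z'=\exp v$. The vector $w$ in (\ref{compat}) has $\bar w=P_z(\bar v)=0$. So $\tau_w$ is a linear isometry carrying $E_{P(z')}$ onto $E_{P(z)}$. Thus (\ref{vertical}) gives both parts of statement 2 at time $t+\sigma$.
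\end{proof}

Let $\psi=d(\cdot,S)$. We use the same letter for its pullback to a chart. Suppose that $z$ is a center with $t=\psi(\bar z)\in(0,t_*]$. Choose $x$ over a nearest point of $S$, and let $\nu_i$ be the initial direction of a minimal geodesic from $x_i$ to $z_i$. Then $\nu\in\N$ by statement 3 of Lemma \ref{charts}, and $\exp(t\nu)$ lies over $\bar z$. So after recentering, Proposition \ref{rigidity} applies at $z$. In particular, there is a unit vector $\nu_z\in T_z$ such that
\begin{equation}\label{radial}
\psi(-\sigma\nu_z)=\psi(0)-\sigma,\qquad P_z(-\sigma\nu_z)=0
\end{equation}
for small $\sigma\geq0$.

\begin{corollary}\label{horizontal}
Let $\psi(\bar z)\leq t_*$. For each unit vector $e\in E_{P(z)}$, there is a unit vector $\hat e\in T_z$ such that $P_z(s\hat e)=se$ for $|s|\leq\ell$, and
\begin{equation}\label{first}
\langle P_z(u),e\rangle=\langle u,\hat e\rangle+O(|u|^2).
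\end{equation}
Orthonormal vectors $e$ give orthonormal vectors $\hat e$. If $\bar z\notin S$, these are orthogonal to $\nu_z$.
\end{corollary}

\begin{proof}
If $z$ lies over $S$, take $\hat e=e$. Otherwise, the curve $\hat F(\cdot,t)$ of Proposition \ref{rigidity} is $1$-Lipschitz and projects to $s\mapsto se$. It is therefore a minimal geodesic $s\mapsto s\hat e$. If $\hat e'$ corresponds in this way to $-e$, then $2s\leq d(s\hat e,s\hat e')\leq s|\hat e-\hat e'|$, so $\hat e'=-\hat e$.

In either case, $d(P_z(u),\pm\ell e)\leq d(u,\pm\ell\hat e)$. Expanding both sides by statement 3 of Lemma \ref{charts} gives (\ref{first}). The orthogonality relations follow by evaluating (\ref{first}) along the other vectors $\hat e$ and along $-\nu_z$.
\end{proof}

\section{Ruling out a soul of positive dimension}\label{dimension}

We now use the bump for the first time.

\begin{proposition}\label{point}
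If the sequence has a $k$-bump with $k\leq2$, then $m=0$.
\end{proposition}

Suppose that $m\geq1$. There is a nontrivial shortest path from $S$ that contains $\bar O$ and is a limit segment. This is clear if $\bar O\notin S$. If $\bar O\in S$, then $b=0$ on $S$. So $\psi(c(1))=1$ for any ray $c$ from $\bar O$, and we take a limit segment from $\bar O$ to $c(1)$.

Hence there are $\nu\in\N$ and $t_1>0$, and then a number $\sigma$ with $0<\sigma<\min\{\ell,r,t_1\}/10$, such that $z=\exp(t_1\nu)$ satisfies
\begin{equation}\label{inbump}
d(\bar z,\bar O)<r/2,\qquad\psi(s\bar\nu^{t_1})=t_1+s\quad(|s|\leq\sigma).
\end{equation}
We take $t_*\geq t_1+1$ and consider three cases. Only the first is needed when $k=1$.

\medskip
\begin{proof}[Proof when $k=1$]
Take any strip at $\nu$. By statement 1 of Proposition \ref{rigidity}, there are $s_i\in[0,\sigma]$ with $\lim\sup_{t\leq t_1+\sigma}\kappa_i(s_i,t)=0$, the limit being taken after the supremum in $t$. For most $i$, the geodesic $F_i(s_i,\cdot)$ lies in $B_i(O_i,r)$ on $[t_1,t_1+\sigma]$. Along it,
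\[
\langle J_i',J_i\rangle'=|J_i'|^2-\langle\mathsf{R}J_i,J_i\rangle\leq-\varepsilon/2.
\]
But $\langle J_i',J_i\rangle$ tends to zero at both ends of this interval, a contradiction.
\end{proof}

\begin{proof}[Proof when $k=2$ and $m\geq2$]
We first claim that for $u,u'\in\bar B_z(2\sigma)$,
\begin{equation}\label{product}
d(P_zu,P_zu')^2+\bigl(\psi(u)-\psi(u')\bigr)^2\leq d(u,u')^2.
\end{equation}
Consider the geodesic from $u$ to $u'$ at a time when $\psi$ is differentiable along it. Recenter so that it becomes $s\mapsto sv$ in a chart $U_{z'}$, with $|v|=1$. By (\ref{radial}) and statement 3 of Lemma \ref{charts}, we have $\psi(sv)\leq\psi(0)+s\langle v,\nu_{z'}\rangle+O(s^2)$ for both signs of $s$. So the derivative of $\psi$ is $\langle v,\nu_{z'}\rangle$. By (\ref{compat}) and (\ref{first}), the squared speed of the projected curve is $\sum_j\langle v,\hat e_j\rangle^2$, where $\{e_j\}$ is an orthonormal basis of $E_{P(z')}$. The vectors $\nu_{z'},\hat e_1,\dots,\hat e_m$ are orthonormal. Hence the image of the geodesic under $(P_z,\psi)$ has speed at most $1$ almost everywhere, which proves (\ref{product}).

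Choose an orthonormal basis $\{\zeta_j\}$ of $T_z$ beginning with $\bar\nu^{t_1},\hat e_1,\hat e_2$. Put $q^\pm=\pm\sigma\zeta_1$ and
\[
G=\tfrac14\bigl(d_{q^+}^2+d_{q^-}^2\bigr)-\tfrac12\sigma^2.
\]
By (\ref{inbump}), we have $\sigma-d_{q^+}\leq\psi-t_1\leq d_{q^-}-\sigma$. So $\psi(u)-t_1=\langle u,\zeta_1\rangle+O(|u|^2)$. Since $P_z(q^\pm)=0$, (\ref{product}) and (\ref{first}) give
\[
G(u)\geq\tfrac12|P_zu|^2+\tfrac12(\psi(u)-t_1)^2\geq\tfrac12\sum_{j\leq3}\langle u,\zeta_j\rangle^2-O(|u|^3).
\]
Let $y_j=a-d_{a\zeta_j}$, so that $y_j(u)=\langle u,\zeta_j\rangle+O(|u|^2)$. Fix $0<\eta<\min\{1,\varepsilon\sigma^2/9\}$. Then the function
\[
G-\frac{1-\eta}{2}\sum_{j\leq3}y_j^2+\frac12\sum_{j>3}y_j^2
\]
has a strict local minimum at $0$.

Represent $\{\zeta_j\}$ by orthonormal frames, and define $G_i$ and $y_{j,i}$ on $\tilde U_{z_i}$ by the same formulas. For most $i$, the corresponding smooth function has a local minimum at a point $u_i$, with $\lim|u_i|=0$. The Hessians of the $y_{j,i}$ are uniformly bounded near $0$. So at $u_i$ their gradients are asymptotically orthonormal, and $\Hess(y_{j,i}^2/2)=dy_{j,i}^2+o(1)$. On the $3$-plane $V_i=\bigcap_{j>3}\ker dy_{j,i}$ at $u_i$, we therefore have
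\[
\tr_{V_i}\Hess G_i\geq3(1-\eta)-o(1).
\]

On the other hand, the segment from $q_i^\pm$ to $u_i$ has length $l=\sigma+o(1)$, and $\Rc_2\geq\varepsilon$ along it. Choose two orthonormal vectors of $V_i$ perpendicular to this segment, and extend them to parallel fields. Apply the index lemma to these fields multiplied by $t/l$. It shows that the two vectors together contribute at most $2-\varepsilon l^2/3$ to the trace of $\Hess(d_{q_i^\pm}^2/2)$. The third direction contributes at most $1+\delta_i$. Hence
\[
\tr_{V_i}\Hess G_i\leq3-\varepsilon\sigma^2/3+o(1),
\]
contrary to the choice of $\eta$.
\end{proof}

\begin{proof}[Proof when $k=2$ and $m=1$]
We shall find a long geodesic of index zero through the bump. Put $h=\ell/4$, and choose an integer $N$ with $L=Nh>\max\{r,8(n-1)/(\varepsilon r)\}$. In this case we take $t_*>\psi(\bar O)+L+1$.

Let $e_0$ be a unit vector of $E_{P(O)}$. Let $\gamma_i$ be unit-speed geodesics with $\gamma_i(0)=O_i$ and $\lim\dot\gamma_i(0)=\hat e_0$. For $|j|\leq N$, put $z^j=\gamma(jh)$, $v^j=\dot\gamma(jh)$, and $\tau^j=\tau_{hv^j}$. Each $S[P(z^j)]$ is an interval. So for a unit vector $e_j\in E_{P(z^j)}$, the function
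\[
Q^j=jh+\langle P_{z^j}(\cdot),e_j\rangle
\]
is $1$-Lipschitz. By (\ref{compat}), we can choose the $e_j$ successively so that $Q^j\circ\tau^j-Q^{j+1}$ is constant on $\bar B_{z^{j+1}}(2h)$. If $\hat e_j=\bar v^j$, then Corollary \ref{horizontal} shows that this constant is zero and that $\hat e_{j+1}=\bar v^{j+1}$. The same reasoning works for decreasing $j$. Hence these identities hold for all $j$.

For each $i$, minimize
\[
\sum_{j=-N}^{N-1}d\bigl(u_i^j,\tau_i^j(u_i^{j+1})\bigr)^2
\]
over all points $u_i^j\in\tilde U_{z_i^j}$ with $|u_i^j|\leq h$ and $u_i^{\pm N}=0$. The minimum is at most $2Nh^2$. In the limit, the $j$th distance is at least $Q^{j+1}(\bar u^{j+1})-Q^j(\bar u^j)$, and these differences add up to $2Nh$. By the Cauchy--Schwarz inequality, all the distances and all the differences equal $h$. If $\bar u^j=0$, then $Q^j$ increases with unit speed along the radial segment to $\tau^j(\bar u^{j+1})$. By (\ref{first}), that segment has direction $\bar v^j$, and so $\bar u^{j+1}=0$. Thus $\bar u^j=0$ for every $j$.

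For most $i$, the constraints $|u_i^j|\leq h$ are therefore inactive. The broken geodesic in $\M_i$ determined by the $u_i^j$ then locally minimizes energy with fixed endpoints. So it is a smooth geodesic with nonnegative index form. Parametrize it by arclength on $[-L_i,L_i]$. We have $\lim L_i=L$, and the distance from its midpoint to $O_i$ tends to zero. Since $\Rc_2\geq\varepsilon$ implies $\Rc\geq\varepsilon$, the second variation formula with $\phi=1-|t|/L_i$ yields
\[
\frac{2(n-1)}{L_i}\geq\int\phi^2\Rc\,dt\geq\frac{\varepsilon r}{4}-2(n-1)\delta_iL_i.
\]
This contradicts the choice of $L$, and completes the proof of Proposition \ref{point}.
\end{proof}

\section{Proof of the injectivity radius estimate}\label{final}

We need two more lemmas. The first is a center of mass argument.

\begin{lemma}\label{center}
If $m=0$ and $x$ lies over $S$, then $\lim\inj(x_i)>0$.
\end{lemma}

\begin{proof}
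Recall Klingenberg's lemma \cite{CE}: if $\inj(p)<\conj(p)$, then there is a geodesic loop at $p$ of length $2\inj(p)$. So if the assertion fails, there are vectors $v_i\neq0$ with $\exp v_i=x_i$ for most $i$, and $\bar v=0$.

Consider the finite sets $\Gamma_i=\{u\in\tilde U_{x_i}:|u|\leq a,\ \exp u=x_i\}$. Any limit of points of $\Gamma_i$ lies in $S[x]=\{0\}$, so $\lim\max_{\Gamma_i}|u|=0$. For most $i$, the injective map $\tau_{v_i}$ therefore carries $\Gamma_i$ into itself, and hence permutes it. By (\ref{hess}), the function $\sum_{u\in\Gamma_i}d_u^2$ is strictly convex on $\{|u|\leq a\}$. Its unique minimum point tends to $0$ and is fixed by $\tau_{v_i}$. Since $\exp\circ\,\tau_{v_i}=\exp$, uniqueness of lifts implies that $\tau_{v_i}$ is the identity. Thus $v_i=\tau_{v_i}(0)=0$, a contradiction.
\end{proof}

\begin{definition}
A \textbf{bigon} at $p$ is a pair of Lipschitz paths from $p$ to a common endpoint, each of length less than $1$. Its \textbf{size} is the larger of the two lengths. It is \textbf{essential} if the lifts of the two paths from $0\in\tilde U_p$ have different endpoints.
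\end{definition}

An essential bigon at $p$ has size at least $\inj(p)$. Conversely, if $\inj(p)<1$, then the two halves of Klingenberg's loop form an essential bigon of size $\inj(p)$. The second lemma is a form of the long homotopy lemma (compare \cite{AM}).

\begin{lemma}\label{homotopy}
In a continuous one-parameter family of bigons of size at most $L<1$, possibly with moving base point, either all members are essential or none is.
\end{lemma}

\begin{proof}
The map $(p,u)\mapsto(p,\exp_pu)$ is a local diffeomorphism on $\{|u|<1\}$, and all the lifts stay in $\{|u|\leq L\}$. So the lifts vary continuously, and the set of parameters at which their endpoints agree is both closed and open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If one of the conclusions fails, we pass to a subsequence along which it fails throughout, and then make the constructions above. By Proposition \ref{point}, we have $m=0$.

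\smallskip
(i) Suppose that there is a center $p$ with $L=\lim\inj(p_i)<1$. Take $K$ so large that $p$ lies over $\C_0$. Fix an integer $N\geq1/a$, and then $\theta\in(0,a]$ with $L+2N\theta<1$. Take essential geodesic bigons at $p_i$ of size $\inj(p_i)$, and divide each side into $N$ equal edges. Enlarging $K$ by $1$, we may assume that all the vertices lie over $\C_0$. We move these bigons through the chain of $\theta$-steps given by Lemma \ref{steps}.

Let $\varphi$ be a step from $A$ to $A'$, and suppose that the vertices lie over $A$. At each vertex $x$, choose a vector $\xi$ with $\bar\xi=\varphi_x(0)$. Consider an edge with initial vector $v$ from $x$ to $x'$, and let $\xi'$ be the vector chosen at $x'$. For $0\leq t\leq1$, replace this edge by the image in $\M_i$ of the segment of $\tilde U_{x_i}$ from $t\xi_i$ to $\tau_{v_i}(t\xi_i')$. These edges fit together to give a continuous family of bigons of size at most $L+2N\theta+o(1)$. By Lemma \ref{homotopy}, the bigon at $t=1$ is essential for most $i$. Its vertices lie over $A'$, and the limiting length of the new edge is
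\[
d\bigl(\varphi_x(0),\tau_v\varphi_{x'}(0)\bigr)=d\bigl(\varphi_x(0),\varphi_x(\bar v)\bigr)\leq|\bar v|.
\]
So the limiting edge lengths have not increased, and we may go on to the next step.

After finitely many steps, all the vertices lie over $S$. Each edge then has $\bar v\in S[x]=\{0\}$. We have produced essential bigons whose sizes tend to zero, based at a center over $S$. This contradicts Lemma \ref{center}.

\smallskip
(ii) Let $o$ be a center over the point $S$, and fix $R'>R+d(\bar O,\bar o)$. By the isotopy lemma of Grove and Shiohama \cite{GS}, the ball $B_i(o_i,R')$ is diffeomorphic to $\mathbb{R}^n$ if $d(o_i,\cdot)$ has no critical point other than $o_i$ in its closure. So suppose that there are such critical points $x_i$ for most $i$.

By Lemma \ref{center}, we have $\bar x\neq\bar o$. Taking $K$ large, we find $j$ with $\bar x\in\C_j\setminus\C_{j+1}$. By Carath\'eodory's theorem, criticality means that $0$ is a convex combination of the initial directions of $n+1$ minimal geodesics from $x_i$ to $o_i$, not necessarily distinct. This relation passes to the limit in $T_x$. But by (\ref{slope}), each limiting direction has positive inner product with $\nabla(f_j\circ\pi_x)(0)$, which is impossible.

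\smallskip
(iii) Suppose that $k=1$ and $\inj(O_i)<1$ for all $i$. By (i), $\inj(O_i)\to1$. We use the bump to shorten the corresponding geodesic bigons by a definite amount.

Choose $l_i\to\infty$ with $\delta_il_i\to0$ and $10l_i\leq\min\{D_i,\diam\M_i\}$. Take $q_i$ at distance $2l_i$ from $O_i$, and put $h_i=d(q_i,\cdot)-2l_i$. Given $p\in B_i(O_i,3)$, apply the second variation formula along a minimal geodesic from $p$ to $q_i$. Use parallel fields multiplied by a cutoff that equals $1$ on $[0,r/2]$ and then decreases linearly to $0$ over a length $l_i$. This gives a smooth upper support function for $h_i$ at $p$, whose gradient is a unit vector tangent to the geodesic and lies in the kernel of its Hessian. In the perpendicular directions, that Hessian is at most $\eta_i=2/l_i+2\delta_il_i$. If $p\in B_i(O_i,r/2)$, it is at most $\eta_i-\varepsilon r/2$.

It follows that for large $i$, in the support sense,
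\[
\Hess(-e^{-h_i})\leq
\begin{cases}
e^3\eta_i&\text{on }B_i(O_i,3),\\
-c&\text{on }B_i(O_i,r/2),
\end{cases}
\qquad c=e^{-1}\min\{1,\varepsilon r/4\}.
\]
In a region where the Hessian of a function is at most $\lambda$, its gradient flow multiplies lengths by at most $e^{\lambda t}$ (see \S2 of \cite{Pe}). Apply the gradient flow of $-e^{-h_i}$ to the bigon for time $t_0=r/100$. The speed of the flow is at most $e^3$. So the bigon stays in $B_i(O_i,3)$, and the initial piece of length $r/4$ of each side stays in $B_i(O_i,r/2)$. For large $i$, the size at any time $t\leq t_0$ is therefore at most
\[
e^{e^3\eta_it}\Bigl(\inj(O_i)-\frac r4\Bigr)+e^{-ct}\,\frac r4\leq\inj(O_i)-\frac{crt}{16}.
\]
By Lemma \ref{homotopy}, the final bigon is essential. Its base point $p_i\in B_i(O_i,r)$ thus satisfies $\inj(p_i)\leq1-crt_0/16$ for all large $i$. This contradicts (i).
\end{proof}

\end{document}
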